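\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sx}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\KL}{\mathrm{KL}}

\title{Minimax Estimation of the Spectral Measure from Convex Combinations in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a regularly varying vector in $[0,\infty)^d$ with index $\alpha$, the tail of each convex combination of the components is given by a moment of the spectral measure. For non-integer $\alpha$, these moments determine the measure. We find the minimax rate for estimating all of them simultaneously in relative error, with its exact dependence on the dimension. With $k$ exceedances per margin, the rate is $(d^{|1-\alpha|}/k)^{1/2}$ for every $\alpha\ne1$, with no logarithmic factor. We also find the rate under a bound on the extremal coefficient and an arbitrary monotone bound on the bias, up to a logarithm in the single case $\alpha=1/2$. If the extremal coefficient is bounded, the dimension may grow almost exponentially in $k$. The rank-based empirical spectral measure attains these rates, and knowing the margins does not improve them. For $\alpha>1$, we show that selecting the portfolio of least extreme risk in high dimension is as hard as estimating all risks, and that counting exceedances requires $d$ times as many of them as estimating moments.
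\end{abstract}

\noindent\textbf{Keywords:} Curse of dimensionality; extremal coefficient; minimax rate; moment estimator; multivariate extremes; ranks.

\section{Introduction}

Let $\bm X=(X_1,\ldots,X_d)^\top$ be a vector of non-negative losses that is regularly varying with index $\alpha>0$. Its extremal dependence is encoded in the spectral measure. A basic use of this measure is to assess the tail of an aggregate $\bm v^\top\bm X$, where $\bm v$ belongs to the simplex $\Sx=\{\bm v\in[0,1]^d:\sum_i v_i=1\}$. If the margins are tail equivalent, then
\begin{equation}\label{eq:gamma}
\lim_{x\to\infty}\frac{\PP(\bm v^\top\bm X>x)}{\PP(X_1>x)}=\gamma(\bm v):=\tau\,\EE\big[(\bm v^\top\bm\Theta^{1/\alpha})^\alpha\big].
\end{equation}
Here $\bm\Theta$ is the spectral vector of the standardized observations and $\tau\in[1,d]$ is the extremal coefficient \citep{ST03}. Up to normalization, $\gamma$ is the extreme risk index of \citet{MR10}, and $\gamma(\bm v)^{1/\alpha}$ is the limiting ratio of the high quantiles of $\bm v^\top\bm X$ and $X_1$. The function $\gamma$ is constant for $\alpha=1$. For non-integer $\alpha$ it determines the law of $\bm\Theta$ \citep{BDM02}. Since its values range between $1$ and $d^{1-\alpha}$, errors have to be measured in relative terms when $d$ is large.

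For fixed dimension there is an extensive theory. The rank-based empirical spectral measure was analysed for $d=2$ by \citet{EHP01} and \citet{ES09}. \citet{DH98} found the best attainable rate for the bivariate stable tail dependence function. \citet{MR10} proved a functional central limit theorem for an estimator of the extreme risk index, and the method was later applied to several hundred stocks \citep{MMR15}. Our starting point is the work of \citet{OW}. They propose moments of convex combinations of $\bm\Theta$ as a way around the curse of dimensionality, and they show that moment estimators have a smaller variance than a benchmark that counts exceedances. Their theory is for fixed $d$ and negligible bias, and they name ranks and bias as topics for further work.

Non-asymptotic upper bounds are available for the stable tail dependence function \citep{GSC15}, for principal components \citep{DS21}, and for the spectral measure of sets in a Vapnik--Chervonenkis class \citep{CJLSS23}. \citet{BCEV26} give uniform linearizations of empirical tail dependence functions in high dimension. As far as we know, no existing result tells how many extremes are necessary and sufficient to learn the tails of all convex combinations.

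In this paper we answer this question. Suppose that the limit model is accurate above a threshold that each margin exceeds $k$ times. We prove that the minimax value of $\sup_{\bm v}|\widehat\gamma(\bm v)/\gamma(\bm v)-1|$, truncated at one, is of order
\begin{equation}\label{eq:headline}
1\wedge\sqrt{\frac{d^{\,|1-\alpha|}}{k}}\qquad\text{for every }\alpha\ne1.
\end{equation}
The constants depend on $\alpha$ only, and no sparsity, smoothness or parametric form is assumed. Thus the price of dimension is polynomial, and for $\alpha<2$ the number $k$ may be much smaller than $d$. If $\tau\le t$ and $\alpha>1/2$, the rate improves to
\[
1\wedge\sqrt{\frac{s^{|1-\alpha|}\log(ed/s)}{k}},\qquad s=d\wedge t^{1\vee(1/\alpha)}.
\]
So the extremal coefficient, usually read as an effective number of independent components, also determines the effective dimension of the statistical problem. For $\alpha<1/2$ a further regime appears, with a rate of order $k^{-\alpha}$ up to a logarithm. Theorem~\ref{thm:minimax} gives the full statement, which allows any monotone bound on the bias. The upper bounds are attained by the rank-based moment estimator, while the lower bounds hold even for known margins.

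The upper bounds rest on writing $(\bm v^\top\bm x)^\alpha$, for any real $\alpha>0$, as an exact mixture of $[0,1]$-valued polynomials in a random number of coordinates drawn from $\bm v$. The mixing law is a generalized Sibuya distribution \citep{KP18}. Its mean is finite precisely when $\alpha>1$, which accounts for the two branches of \eqref{eq:headline}. Drawing coordinates from the weights is the device used by \citet{SFBL98} for voting classifiers. \citet{GLLM06} combined it with power series and with the change-of-measure argument of \citet{M99}. Since our mixture has no negative terms and no approximation error, it gives relative bounds without the extra logarithms of general results such as \citet{GR07} and \citet{SST10}.

The paper is structured as follows. Section~\ref{sec:comb} introduces the model and the mixture representation. Section~\ref{sec:rates} contains the deviation bounds for known and unknown margins, and the minimax theorem. Section~\ref{sec:appl} applies them to portfolio selection and compares moments with counts. Section~\ref{sec:concl} discusses what remains open. The longer proofs are in the appendix.

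\section{Extremes of convex combinations in high dimension}\label{sec:comb}

Fix $\alpha\in(0,\infty)\setminus\{1\}$. The letters $c$ and $C$ denote positive constants that depend on $\alpha$ only and may change from line to line. Operations on vectors are componentwise, $\|\cdot\|$ is the maximum norm, and $\KL$ is the Kullback--Leibler divergence.

Let $\bm X$ have continuous marginal distribution functions $F_i$, and put $X_i^*=1/(1-F_i(X_i))$. We assume that $\bm X^*$ is regularly varying. Thus, as $u\to\infty$,
\[
\tau_u:=u\,\PP(\|\bm X^*\|>u)\to\tau,\qquad
\mathcal L\big(\bm X^*/\|\bm X^*\|\ \big|\ \|\bm X^*\|>u\big)\stackrel{w}{\longrightarrow}\mathcal L(\bm\Theta),
\]
and $\tau\,\EE[\Theta_i]=1$ for all $i$. For $\bm v\in\Sx$ let
\[
f_{\bm v}(\bm x)=(\bm v^\top\bm x^{1/\alpha})^\alpha,\qquad \bm x\in[0,\infty)^d .
\]
This function is non-decreasing, homogeneous of order one, and satisfies $f_{\bm v}(\bm 1)=1$. The target and its version at level $u$ are
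\[
\gamma(\bm v)=\tau\,\EE[f_{\bm v}(\bm\Theta)],\qquad
\gamma_u(\bm v)=u\,\EE\Big[f_{\bm v}\Big(\frac{\bm X^*}{\|\bm X^*\|}\Big)\ind\{\|\bm X^*\|>u\}\Big].
\]
Assumptions on the tails of the $F_i$ are needed only for the interpretation \eqref{eq:gamma}.

\begin{lemma}\label{lem:range}
Let $\bm v\in\Sx$. If $\alpha>1$, then $\tau^{1-\alpha}\vee\sum_iv_i^\alpha\le\gamma(\bm v)\le1$. If $\alpha<1$, then $1\le\gamma(\bm v)\le\sum_iv_i^\alpha$.
\end{lemma}

\begin{proof}
For $\alpha>1$ we have $\sum_iv_i^\alpha x_i\le f_{\bm v}(\bm x)\le\bm v^\top\bm x$, and both inequalities are reversed for $\alpha<1$. Now use $\tau\EE[\Theta_i]=1$. For $\alpha>1$ we also have $\bm\Theta^{1/\alpha}\ge\bm\Theta$, so Jensen's inequality gives $\gamma(\bm v)\ge\tau(\EE[\bm v^\top\bm\Theta])^\alpha=\tau^{1-\alpha}$.
\end{proof}

Let $2\le t\le d$ and $u_0\ge1$, and let $b:[u_0,\infty)\to[0,\infty)$ be non-increasing. Our model $\cP=\cP(d,t,u_0,b)$ consists of all laws as above such that
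\begin{equation}\label{eq:model}
\tau_u\le t\quad\text{and}\quad\sup_{\bm v\in\Sx}\Big|\frac{\gamma_u(\bm v)}{\gamma(\bm v)}-1\Big|\le b(u)\qquad\text{for all }u\ge u_0 .
\end{equation}
For $t=d$ the first condition always holds. We observe independent copies $\bm X_1,\ldots,\bm X_n$ of $\bm X$, and we measure the error of an estimator $\widetilde\gamma$ by
\[
D(\widetilde\gamma,\gamma)=1\wedge\sup_{\bm v\in\Sx}\Big|\frac{\widetilde\gamma(\bm v)}{\gamma(\bm v)}-1\Big| .
\]
The next example shows that, for the standard models, the bias condition hides no dependence on $d$.

\begin{example}\label{ex:maxstable}
Let $\bm X$ have any max-stable copula with $\tau\le t$, such as a H\"usler--Reiss or a max-linear one. We may write $X_i^*=1/(1-e^{-1/M_i})\in[M_i,M_i+1]$ with $\bm M=\max_{j\ge1}\tau\bm\Theta_j/\Gamma_j$. Here the $\Gamma_j$ are the arrival times of a unit Poisson process and the $\bm\Theta_j$ are independent copies of $\bm\Theta$. As $\|\bm M\|=\tau/\Gamma_1$, the event $\{\|\bm X^*\|>u\}$ equals $\{\Gamma_1<g\}$ with $g=-\tau\log(1-1/u)$. Hence $\tau(1-\tau/u)\le\tau_u\le\tau$. On this event,
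\[
\Big(1-\frac1u\Big)\bm\Theta_1\le\frac{\bm X^*}{\|\bm X^*\|}\le\bm\Theta_1+T\bm 1,\qquad T=\frac1u+\frac{g}{g+\Gamma_2-\Gamma_1}.
\]
The pair $(\bm\Theta_1,T)$ is independent of $\Gamma_1$, and $\EE[T]\le Ct\log(u)/u$ for $u\ge2t$. For $\alpha<1$ we have $f_{\bm v}(\bm\Theta_1+T\bm1)\le f_{\bm v}(\bm\Theta_1)+T$. For $\alpha>1$, Minkowski's inequality gives
\[
\EE[f_{\bm v}(\bm\Theta_1+T\bm1)]^{1/\alpha}\le\EE[f_{\bm v}(\bm\Theta)]^{1/\alpha}+\EE[T]^{1/\alpha}.
\]
By Lemma~\ref{lem:range}, $\EE[f_{\bm v}(\bm\Theta)]\ge\tau^{-(\alpha\vee1)}$. Therefore \eqref{eq:model} holds in every dimension with
\[
b(u)=Ct\,\big(t\log(u)/u\big)^{1/(\alpha\vee1)}
\]
and any $u_0\ge2t$ such that $b(u_0)\le1$.
\end{example}

We now give the mixture representation. Put $m=\lfloor\alpha\rfloor+1$ and
\[
\omega_j=\frac{\alpha\,(m-1)!}{\Gamma(m-\alpha)}\cdot\frac{\Gamma(j-\alpha)}{j!}\le Cj^{-1-\alpha},\qquad j\ge m .
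\]
For $\bm N\in\NN_0^d$ and $\bm x\in[0,1]^d$, let $g_{\bm N}(\bm x)$ be the probability that a sum of independent $\mathrm{Bin}(N_i,x_i)$ variables, $i=1,\ldots,d$, is at least $m$. We write $\mathrm{Mult}_{j,\bm v}$ for the multinomial law with $j$ trials and probabilities $\bm v$.

\begin{lemma}\label{lem:mixture}
The measure $Q_{\bm v}=\sum_{j\ge m}\omega_j\,\mathrm{Mult}_{j,\bm v}$ is a probability measure on $\NN_0^d$, and
\[
(\bm v^\top\bm x)^\alpha=\sum_{\bm N}Q_{\bm v}(\bm N)\,g_{\bm N}(\bm x),\qquad\bm v\in\Sx,\ \bm x\in[0,1]^d .
\]
If $\alpha>1$, then $\kappa:=\sum_jj\omega_j=\alpha\lfloor\alpha\rfloor/(\alpha-1)$.
\end{lemma}

\begin{proof}
Let $G$ have the Gamma law with shape $m$ and let $y\in[0,1]$. Then
\[
\int_0^\infty\PP(G\le\lambda y)\,\lambda^{-\alpha-1}\,\mathrm d\lambda=\frac{y^\alpha\,\EE[G^{-\alpha}]}{\alpha}=\frac{\Gamma(m-\alpha)}{\alpha\,(m-1)!}\,y^\alpha .
\]
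By thinning of a Poisson variable, $\PP(G\le\lambda y)=\sum_{j\ge m}e^{-\lambda}\frac{\lambda^j}{j!}\PP(\mathrm{Bin}(j,y)\ge m)$. Integrating term by term gives
\[
y^\alpha=\sum_{j\ge m}\omega_j\,\PP(\mathrm{Bin}(j,y)\ge m).
\]
The case $y=1$ shows that $\sum_j\omega_j=1$. The same identity with $(\alpha-1,m-1)$ in place of $(\alpha,m)$ gives the value of $\kappa$. Finally, draw $j$ indices independently from $\bm v$, and let a draw of $i$ succeed with probability $x_i$. The number of successes is $\mathrm{Bin}(j,\bm v^\top\bm x)$, so $\PP(\mathrm{Bin}(j,\bm v^\top\bm x)\ge m)=\sum_{\bm N}\mathrm{Mult}_{j,\bm v}(\bm N)g_{\bm N}(\bm x)$.
\end{proof}

\section{Minimax rates}\label{sec:rates}

Define the effective dimension $s$ and the function $h$ by
\[
s=\begin{cases}t,&\alpha>1,\\ d\wedge t^{1/\alpha},&\alpha<1,\end{cases}
\qquad\qquad
h(x)=\begin{cases}x\log(ed/x),&0<x\le d,\\ d\log(ex/d),&x\ge d.\end{cases}
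\]
Note that $t\le s\le d$. The rate associated with $k$ exceedances per margin is
\begin{equation}\label{eq:rate}
r(k)=\begin{cases}
1\wedge\sqrt{s^{|1-\alpha|}\log(ed/s)/k},&\text{if }\alpha\ge1/2\text{ or }s=d,\\[1ex]
\displaystyle\max_{s\le x\le d}\ t\,x^{-\alpha}\Big(1\wedge\sqrt{h(x)/(kt)}\Big),&\text{if }\alpha<1/2\text{ and }s<d.
\end{cases}
\end{equation}
For $t=d$ this is \eqref{eq:headline}. In the second case, $r(k)$ is of order $\sqrt{t\,d^{1-2\alpha}/k}$ if $kt\ge d$, and of order $1\wedge t^{1-\alpha}\{\log(ed/(kt))/k\}^\alpha$ if $kt<d$.

\emph{From now on we exclude the boundary case in which $\alpha=1/2$ and $s<d$.} Remark~\ref{rem:half} describes what we can prove there.

\subsection{Deviation bounds for deterministic thresholds}

Our basic inequality makes no assumption on the dependence between coordinates. Let $K(\bm v)=\sum_iv_i\log(dv_i)\in[0,\log d]$.

\begin{theorem}\label{thm:dev}
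Let $\bm\xi_1,\ldots,\bm\xi_n$ be independent random vectors in $[0,1]^d$. Put $S(\bm v)=\sum_l(\bm v^\top\bm\xi_l)^\alpha$ and $\mu(\bm v)=\EE[S(\bm v)]$. There is a random variable $Z\ge0$ with $\EE[e^Z]\le3$ such that the following holds simultaneously for all $\bm v\in\Sx$.
\begin{enumerate}
\item If $\alpha>1$, then
\[
\Big(\sqrt{S(\bm v)}-\sqrt{\mu(\bm v)}\Big)^2\le2\kappa K(\bm v)+2Z .
\]
\item If $\alpha<1$ and $M\ge1\vee\sum_l\PP(\bm\xi_l\ne\bm0)$, then
\[
|S(\bm v)-\mu(\bm v)|\le C(1+Z)\sum_{j\ge1}j^{-1-\alpha}\min\Big\{\sqrt{(j^\alpha\mu(\bm v)\wedge M)\,h(j)}+h(j),\ M\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We add an index $\infty$ to $\NN_0^d$ and set $g_\infty(\bm x)=\ind\{\bm x\ne\bm0\}$. For each index $\bm N$ let
\[
S_{\bm N}=\sum_lg_{\bm N}(\bm\xi_l),\qquad\mu_{\bm N}=\EE[S_{\bm N}],\qquad V_{\bm N}=\big(\sqrt{S_{\bm N}}-\sqrt{\mu_{\bm N}}\big)^2 .
\]
For a sum of independent $[0,1]$-valued variables with mean $\mu$, Chernoff's bound for either tail at the point $y$ has exponent $y\log(y/\mu)-y+\mu\ge(\sqrt y-\sqrt\mu)^2$. Hence $\PP(V_{\bm N}>z)\le2e^{-z}$ and $\EE[e^{V_{\bm N}/2}]\le3$. For any fixed probability measure $\Pi$ on the indices, the variable
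\[
Z=\log\sum_{\bm N}\Pi(\bm N)\,e^{V_{\bm N}/2}
\]
is therefore non-negative and satisfies $\EE[e^Z]\le3$.

Let $\alpha>1$ and take $\Pi=Q_{\bm1/d}$. Then $\KL(Q_{\bm v},\Pi)=\sum_j\omega_j\,jK(\bm v)=\kappa K(\bm v)$. By Lemma~\ref{lem:mixture}, $S(\bm v)$ and $\mu(\bm v)$ are the $Q_{\bm v}$-averages of $S_{\bm N}$ and $\mu_{\bm N}$. The map $(x,y)\mapsto(\sqrt x-\sqrt y)^2$ is convex, so
\[
\Big(\sqrt{S(\bm v)}-\sqrt{\mu(\bm v)}\Big)^2\le\sum_{\bm N}Q_{\bm v}(\bm N)V_{\bm N}\le2\,\KL(Q_{\bm v},\Pi)+2Z .
\]
The last step is Jensen's inequality for the $Q_{\bm v}$-average of $\log\{e^{V_{\bm N}/2}\Pi(\bm N)/Q_{\bm v}(\bm N)\}$.

Let $\alpha<1$, so that $m=1$. Take $\Pi(\infty)=1/2$, and $1/\Pi(\bm N)=2j(j+1)\binom{j+d-1}{j}$ if $\sum_iN_i=j\ge1$. We have $\log\binom{j+d-1}{j}\le2h(j)$ and $h(j)\ge\log(ej)$. For such $\bm N$ it follows that
\[
V_{\bm N}\le2Z+2\log(1/\Pi(\bm N))\le C(1+Z)h(j).
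\]
Let $S_j$ and $\mu_j$ be the $\mathrm{Mult}_{j,\bm v}$-averages of $S_{\bm N}$ and $\mu_{\bm N}$. From $|S_{\bm N}-\mu_{\bm N}|\le2\sqrt{\mu_{\bm N}V_{\bm N}}+V_{\bm N}$ and Jensen's inequality,
\[
|S_j-\mu_j|\le C(1+Z)\Big(\sqrt{\mu_jh(j)}+h(j)\Big).
\]
Explicitly, $S_j=\sum_l\{1-(1-\bm v^\top\bm\xi_l)^j\}$. Since $1-(1-y)^j\le1\wedge jy\le(jy)^\alpha$, we have $\mu_j\le j^\alpha\mu(\bm v)\wedge M$. Moreover $S_j\le S_\infty\le2M+2V_\infty\le C(1+Z)M$. The claim now follows from $S(\bm v)-\mu(\bm v)=\sum_j\omega_j(S_j-\mu_j)$.
\end{proof}

\begin{remark}
Suppose that the margins are known and $\alpha>1$. With
\begin{equation}\label{eq:xi}
\bm\xi_l=(\bm X_l^*/\|\bm X_l^*\|)^{1/\alpha}\,\ind\{\|\bm X_l^*\|>n/k\},
\end{equation}
the statistic $S/k$ is an unbiased estimator of $\gamma_{n/k}$. With probability at least $1-\varepsilon$,
\[
\Big|\sqrt{S(\bm v)/k}-\sqrt{\gamma_{n/k}(\bm v)}\Big|\le\sqrt{\frac{2\kappa K(\bm v)+2\log(3/\varepsilon)}{k}}\qquad\text{for all }\bm v\in\Sx .
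\]
This is an explicit confidence band that is valid for every $n$, $k$ and $d$. On the weights with $\max_iv_i\le A/d$ we have $K(\bm v)\le\log A$, so its width is bounded independently of $d$. Omitting the power $1/\alpha$ in \eqref{eq:xi} and taking $\alpha=p\ge2$ gives the same band for the numerators of the moment estimators of order $p$ in \citet{OW}.
\end{remark}

Together with Lemma~\ref{lem:range}, the theorem gives a relative bound. The proof is in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:rel}
Let $\gamma$ come from a spectral vector with $\tau\le t$, and let $r(k)<1$. In the setting of Theorem~\ref{thm:dev}, assume that $\mu\le Ak\gamma$ on $\Sx$ and $\sum_l\PP(\bm\xi_l\ne\bm0)\le Akt$ for some $A\ge1$. Then
\[
\sup_{\bm v\in\Sx}\frac{|S(\bm v)-\mu(\bm v)|}{k\gamma(\bm v)}\le CA(1+Z)\,r(k).
\]
\end{corollary}

\subsection{Deviation bounds for random thresholds via ranks}

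Let $R_{li}=\#\{l':X_{l'i}\ge X_{li}\}$ be the rank of $X_{li}$ counted from the top, and let $R_l=\min_iR_{li}$. Integrating $f_{\bm v}$ against the empirical spectral measure gives the estimator
\[
\widehat\gamma_k(\bm v)=\frac1k\sum_{l=1}^nf_{\bm v}(\widehat{\bm\Theta}_l)\,\ind\{R_l\le k\},\qquad\widehat{\bm\Theta}_l=\Big(\frac{R_l}{R_{l1}},\ldots,\frac{R_l}{R_{ld}}\Big)^\top .
\]
It does not use the margins or the value of $t$.

\begin{theorem}\label{thm:upper}
For every law in $\cP$, every integer $1\le k\le n/(2u_0)$ and every $z\ge1$,
\[
\PP\Big(D(\widehat\gamma_k,\gamma)>C\Big\{z\,r(k)+b\Big(\frac n{2k}\Big)\Big\}\Big)\le7e^{-z}.
\]
In particular, $\EE[D(\widehat\gamma_k,\gamma)]\le C\{r(k)+b(n/(2k))\}$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. In practice $\alpha$ is unknown as well. Write $\widehat\gamma_{k,a}$ for the estimator computed with $a$ in place of $\alpha$, and let $\widehat\tau=k^{-1}\#\{l:R_l\le k\}\ge1$.

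\begin{proposition}\label{prop:alpha}
If $D(\widehat\gamma_k,\gamma)\le1/2$ and $|a-\alpha|\le\alpha/4$, then
\[
\sup_{\bm v\in\Sx}\big|\log\widehat\gamma_{k,a}(\bm v)-\log\widehat\gamma_k(\bm v)\big|\le C\,|a-\alpha|\log(2\widehat\tau).
\]
\end{proposition}

\begin{proof}
The map $a\mapsto a\log\sum_iv_i\theta_i^{1/a}$ is the perspective of a convex function, so it is convex. Sums of log-convex functions are log-convex. Hence $a\mapsto\log\widehat\gamma_{k,a}(\bm v)$ is convex. At the vertices of $\Sx$ we have $\gamma=1$, so the assumption gives $k^{-1}\sum_l\widehat\Theta_{li}\ind\{R_l\le k\}\ge1/2$ for all $i$. On $[0,1]^d$ we have $(\bm v^\top\bm\theta)^{a\vee1}\le(\bm v^\top\bm\theta^{1/a})^a\le1$. Jensen's inequality then gives $\widehat\tau(2\widehat\tau)^{-(a\vee1)}\le\widehat\gamma_{k,a}(\bm v)\le\widehat\tau$. A convex function bounded in absolute value by $C\log(2\widehat\tau)$ on $[\alpha/2,2\alpha]$ has Lipschitz constant at most $C\log(2\widehat\tau)$ on $[3\alpha/4,5\alpha/4]$.
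\end{proof}

If $r(k)+b(n/(2k))\to0$, then $\widehat\tau=O_{\PP}(t)$; see the end of Appendix~\ref{app:upper}. Plugging in a $\sqrt k$-consistent estimator of $\alpha$, such as the Hill estimator under the usual second order condition, thus adds an error $O_{\PP}(\log(t)/\sqrt k)=O_{\PP}(r(k))$. The rate is unchanged.

\subsection{Optimality}

We can now state the main result.

\begin{theorem}\label{thm:minimax}
Let $d\ge3$, $2\le t\le d$ and $n\ge2u_0$. Assume that $u_0\ge s^\alpha$ in the first case of \eqref{eq:rate}, and that $u_0\ge d^\alpha$ in the second. Put
\[
r^*=1\wedge\min_{1\le k\le n/(2u_0)}\Big\{r(k)+b\Big(\frac n{2k}\Big)\Big\},
\]
where the minimum is over integers. Then
\[
c\,r^*\le\inf_{\widetilde\gamma}\ \sup_{\cP(d,t,u_0,b)}\EE[D(\widetilde\gamma,\gamma)]\le C\,r^*,
\]
where the infimum is over all estimators based on $\bm X_1,\ldots,\bm X_n$. The upper bound is attained by $\widehat\gamma_k$ with the minimizing $k$. The lower bound remains valid if the margins are known.
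\end{theorem}

The upper bound is Theorem~\ref{thm:upper} and needs no condition on $u_0$. The lower bound is proved in Appendix~\ref{app:lower}. The condition on $u_0$ says that one extreme component, on the scale of $\bm X$, can outweigh $s$ components of ordinary size (or $d$ of them in the second case).

The source of difficulty depends on the side of $\alpha=1$. For $\alpha>1$, a shock that hits all components at rate $d^{1-\alpha}$ matters as much to a diversified portfolio as all the individual shocks together. For $\alpha<1$, individual shocks at rate $d^{\alpha-1}$ each matter as much as a common shock at rate one. In both cases the decisive shocks are rarely seen unless $k$ exceeds $d^{|1-\alpha|}$.

Minimizing over $k$ gives the following high-dimensional counterpart of the rate of \citet{DH98}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:minimax}, let $\alpha>1/2$ or $s=d$, and let $b(u)=(u_0/u)^\rho$ with $\rho>0$. Up to constants depending on $\alpha$ and $\rho$, the minimax risk is
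\[
1\wedge\Big(\frac{u_0\,s^{|1-\alpha|}\log(ed/s)}{n}\Big)^{\rho/(2\rho+1)} .
\]
\end{corollary}

By Example~\ref{ex:maxstable} and Theorem~\ref{thm:upper}, for $\alpha\neq1/2$ the estimator is uniformly consistent over all max-stable copulas with bounded extremal coefficient as soon as $\log d=o(k)$ and $k=o(n)$.

\begin{remark}\label{rem:half}
If $\alpha=1/2$ and $s<d$, the proof of the lower bound is unchanged. In the upper bounds, $r(k)$ has to be multiplied by $\log(ed/s)$; see Appendix~\ref{app:cor}. We do not know whether this factor can be removed. The unrestricted model $t=d$ is not affected.
\end{remark}

\section{Application: Portfolios of minimal extreme risk}\label{sec:appl}

Throughout this section $\alpha>1$, so that diversification lowers the extreme risk.

\subsection{Risk minimization}

The function $\widehat\gamma_k$ is convex, so a minimizer $\widehat{\bm v}_k$ on $\Sx$ is the solution of a convex program. This is the rank-based version of the procedure of \citet{MR10}. We assess a portfolio by its relative regret
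\[
L(\bm v)=1\wedge\Big(\frac{\gamma(\bm v)}{\min_{\Sx}\gamma}-1\Big).
\]
One might hope that finding one good portfolio is easier than estimating the risks of all portfolios, and that convexity leads to a regret of order $r(k)^2$. In high dimension this is not so.

\begin{theorem}\label{thm:select}
Let $\alpha>1$, $d\ge3$ and $2\le t\le d$.
\begin{enumerate}
\item For every law in $\cP$ and $1\le k\le n/(2u_0)$, we have $\EE[L(\widehat{\bm v}_k)]\le C\{r(k)+b(n/(2k))\}$.
\item Let $u_0\ge t^\alpha$ and $k=\lfloor n/(2u_0)\rfloor\ge1$. Assume that $r(k)\ge C_1(td)^{-1/2}$, where $C_1$ is a large constant depending on $\alpha$ only. Then for every data-dependent portfolio $\widetilde{\bm v}$ there is a law in $\cP(d,t,u_0,0)$ with $\EE[L(\widetilde{\bm v})]\ge c\,r(k)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:select}. Its lower bound follows the pattern of those for convex aggregation in regression \citep{T03}. For $t=d$ large and $k\le c\,d^{\alpha+1}$, the minimax regret is of order $1\wedge\sqrt{d^{\alpha-1}/k}$. For instance, if $\alpha=3$, no method can guarantee a nearly optimal portfolio unless each margin provides many more than $d^2$ exceedances.

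\subsection{Moments versus counts}

The natural competitor of $\widehat\gamma_k$ counts how often each combination exceeds the marginal threshold. With known margins it is
\[
\widehat\gamma_k^{\,B}(\bm v)=\frac1k\,\#\{l:f_{\bm v}(\bm X_l^*)>n/k\}.
\]
For index one and fixed $d$, \citet{OW} found that counting increases the asymptotic variance by a constant factor. In high dimension the loss is polynomial. Counting needs $k$ of order at least $d^\alpha$, whereas order $d^{\alpha-1}$ suffices for moments.

\begin{proposition}\label{prop:bench}
Let $\alpha>1$, $d\ge3$, $u_0\ge(32d)^\alpha$ and $k\le\min\{n/(2u_0),(d/3)^\alpha/8\}$. There is a law in $\cP(d,d,u_0,0)$ under which $\PP(D(\widehat\gamma_k^{\,B},\gamma)\ge1/2)\ge1/2$.
\end{proposition}

The proof is in Appendix~\ref{app:bench}.

\section{Conclusion}\label{sec:concl}

Seen through the tails of convex combinations, an arbitrary spectral measure can be estimated from a number of exceedances that is polynomial in the dimension. The exponent is exactly $|1-\alpha|$. A bound on the extremal coefficient replaces $d$ by an effective dimension, at a logarithmic price. The rank-based moment estimator attains these rates, and for $\alpha>1$ its minimizer attains the optimal regret in high dimension.

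Several questions remain. There is a logarithmic gap at $\alpha=1/2$ when $t<\sqrt d$. Our constants deteriorate as $\alpha\to1$, although the problem becomes trivial in this limit, so the transition is not described. We do not treat a data-driven choice of $k$. Finally, the method relies on non-negative weights and losses, and it does not cover hedged positions.

\appendix

\section{Proof of Corollary \ref{cor:rel}}\label{app:cor}

Write $r=r(k)$. We use repeatedly that
\begin{equation}\label{eq:logs}
\log(ed/y)\le\log(ed/x)\,\log(ex/y),\qquad 0<y\le x\le d .
\end{equation}

\emph{The case $\alpha>1$.} By Lemma~\ref{lem:range}, $\gamma(\bm v)=y^{1-\alpha}$ for some $y\in[1,t]$. By Jensen's inequality and the same lemma,
\[
K(\bm v)\le\frac1{\alpha-1}\log\Big(d^{\alpha-1}\sum_iv_i^\alpha\Big)\le\log(d/y).
\]
Hence \eqref{eq:logs} gives
\[
\frac{1+K(\bm v)}{k\gamma(\bm v)}\le\frac{y^{\alpha-1}\log(ed/y)}{k}\le r^2\,(y/t)^{\alpha-1}\log(et/y)\le Cr^2 .
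\]
With $V=2\kappa K(\bm v)+2Z$, Theorem~\ref{thm:dev} gives $|S(\bm v)-\mu(\bm v)|\le2\sqrt{\mu(\bm v)V}+V$. The claim follows, since $r<1$.

\emph{The case $\alpha<1$.} We apply Theorem~\ref{thm:dev} with $M=Akt$. As $\gamma\ge1$, it suffices to show that $\sum_jT_j/j\le Cr$, where
\[
T_j=j^{-\alpha}\min\Big\{\sqrt{(j^\alpha\wedge t)\,h(j)/k}+h(j)/k,\ t\Big\}.
\]
We use that, for fixed $a>0$, the sums
\[
\sum_{j\le x}\frac1j\Big(\frac jx\Big)^a\log\frac{ex}j\qquad\text{and}\qquad\sum_{j>x}\frac1j\Big(\frac xj\Big)^a\log\frac{ej}x
\]
are bounded uniformly in $x\ge1$. Put $r_0=\sqrt{h(s)/(ks^\alpha)}$. In both cases of \eqref{eq:rate} we have $r\ge1\wedge r_0$, so $r_0\le r<1$.

Clearly $T_j\le y_j+y_j^2$ with $y_j^2=h(j)/(kj^\alpha)$. For $j\le s$, \eqref{eq:logs} gives $y_j^2\le r_0^2(j/s)^{1-\alpha}\log(es/j)$. These terms therefore contribute at most $Cr_0$. If $s=d$, then $y_j^2=r_0^2(d/j)^\alpha\log(ej/d)$ for $j>s$, and we are done.

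Let $s<d$, so that $t=s^\alpha$. For $j>s$ we have $T_j\le2\varphi(j)$, where
\[
\varphi(x)=t\,x^{-\alpha}\Big(1\wedge\sqrt{h(x)/(kt)}\Big).
\]
Since $h(x)/x$ is non-increasing, $\varphi(j)\le r_0(s/j)^{\alpha-1/2}$. This settles the case $\alpha>1/2$.

For $\alpha<1/2$, let $x$ be the largest number in $[s,d]$ with $h(x)\le kt$. It exists because $r_0<1$. We have $\varphi(x)\le r$, and either $h(x)=kt$ or $x=d$. Consequently,
\[
\varphi(j)\le\begin{cases}r\,(j/x)^{1/2-\alpha}\sqrt{\log(ex/j)},&s<j\le x,\\[0.5ex] r\,(x/j)^\alpha\sqrt{\log(ej/x)},&j>x,\end{cases}
\]
and summation completes the proof.

In the excluded case $\alpha=1/2$, the same argument with the bound $\varphi(j)\le r_0$ for $s<j\le x$ gives $\sum_jT_j/j\le Cr\log(ed/s)$. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Write $u=n/k$, $r=r(k)$ and $b=b(u/2)$, and put $\varepsilon=\sqrt{3(\log(4d)+z)/k}$. Since $D\le1$, we may assume $r<1$ and $b\le1$. Then $r^2\ge s^{|1-\alpha|}\log(ed/s)/k$. By \eqref{eq:logs} we have $\log(ed)\le\log(es)\log(ed/s)$. Also $t\le s$ and $\log^3(es)\le Cs^{|1-\alpha|}$. Hence
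\begin{equation}\label{eq:eps}
\varepsilon\log(et)\le Czr .
\end{equation}
We may therefore also assume that $\varepsilon\log(et)\le1/16$.

\emph{Step 1: the margins.} Put $y_{li}=u/X_{li}^*$ and $\widehat y_{li}=R_{li}/k$, and let $y_l$ and $\widehat y_l$ be their minima over $i$. Then
\[
\bm\Theta_l:=\bm X_l^*/\|\bm X_l^*\|=(y_l/y_{li})_i,\qquad\widehat{\bm\Theta}_l=(\widehat y_l/\widehat y_{li})_i .
\]
Almost surely, $\widehat y_{li}=G_i(y_{li})$ with $G_i(y)=k^{-1}\#\{l:y_{li}\le y\}$.

By \citet[Lemma~1]{W78}, the empirical distribution function $G$ of $n$ independent uniform variables satisfies
\[
\PP\Big(\sup_{a\le y\le1}|G(y)/y-1|>\eta\Big)\le2e^{-na\eta^2/3},\qquad a,\eta\in(0,1).
\]
Let $J\ge1$ be the largest integer with $4^J\varepsilon\le1/4$, and put $y_*=8^{-J}\le16\varepsilon$. Define a non-increasing function $\eta\le1/4$ on $[y_*,\infty)$ by $\eta(y)=\varepsilon$ for $y\ge1$, and $\eta(y)=4^j\varepsilon$ for $8^{-j}\le y<8^{1-j}$, $j=1,\ldots,J$. Let $E$ be the event that
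\[
|G_i(y)/y-1|\le\eta(y)\qquad\text{for all }i\text{ and all }y\in[y_*,u].
\]
Applying Wellner's inequality with $a=8^{-j}k/n$ for $j=0,\ldots,J$, we get
\[
\PP(E^c)\le2d\sum_{j\ge0}\exp(-2^jk\varepsilon^2/3)\le4d\,e^{-k\varepsilon^2/3}=e^{-z}.
\]

\emph{Step 2: a pointwise comparison.} Let $\bm\zeta_l=(\chi(y_l)\bm\Theta_l)\wedge\bm1$, where
\[
\chi(y)=\begin{cases}y_*/y,&y<y_*,\\ \eta(y),&y_*\le y<1-4\varepsilon,\\ 1,&1-4\varepsilon\le y<1+4\varepsilon,\\ 0,&y\ge1+4\varepsilon.\end{cases}
\]
The $\bm\zeta_l$ are independent vectors in $[0,1]^d$ that do not involve the ranks. We claim that on $E$, for all $l$ and $\bm v$,
\begin{equation}\label{eq:compare}
\big|f_{\bm v}(\widehat{\bm\Theta}_l)\ind\{\widehat y_l\le1\}-f_{\bm v}(\bm\Theta_l)\ind\{y_l<1\}\big|\le3f_{\bm v}(\bm\zeta_l).
\end{equation}

First let $y_l\ge y_*$. All the ratios $\widehat y_{li}/y_{li}$ are within $\eta(y_l)$ of one, and hence so is $\widehat y_l/y_l$. Thus $|\widehat\Theta_{li}/\Theta_{li}-1|\le3\eta(y_l)$. By monotonicity and homogeneity,
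\[
|f_{\bm v}(\widehat{\bm\Theta}_l)-f_{\bm v}(\bm\Theta_l)|\le3\eta(y_l)f_{\bm v}(\bm\Theta_l).
\]
If $y_l<1-4\varepsilon$, both indicators equal one, because $\eta\le4\varepsilon$ on $[1/8,\infty)$ and $\eta\le1/4$ elsewhere. If $y_l\ge1+4\varepsilon$, both indicators vanish. In between, each term in \eqref{eq:compare} lies in $[0,2f_{\bm v}(\bm\Theta_l)]$. This proves \eqref{eq:compare} for $y_l\ge y_*$.

Now let $y_l<y_*$. Then $\widehat y_l\le\max_iG_i(y_*)\le5y_*/4$, and $\widehat y_{li}\ge3y_{li}/4$ whenever $y_{li}\ge y_*$. Therefore both $\widehat\Theta_{li}$ and $\Theta_{li}$ are at most $2(1\wedge y_*/y_{li})=2\zeta_{li}$. So \eqref{eq:compare} holds in this case too.

\emph{Step 3: the mean of the error.} For $0<y\le2$, the model \eqref{eq:model} gives
\[
u\,\EE[f_{\bm v}(\bm\Theta_l)\ind\{y_l<y\}]=y\,\gamma_{u/y}(\bm v)\in y\,\gamma(\bm v)\,[1-b,1+b],\qquad u\,\PP(y_l<y)\le ty .
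\]
We split $u\,\EE[f_{\bm v}(\bm\zeta_l)]$ according to the value of $y_l$.
\begin{enumerate}
\item The interval $[1-4\varepsilon,1+4\varepsilon)$ contributes at most $(8\varepsilon+2b)\gamma(\bm v)$.
\item The interval $[y_*,1-4\varepsilon)$ contributes at most $\sum_{j\ge1}4^j\varepsilon\cdot2\cdot8^{1-j}\gamma(\bm v)=16\varepsilon\gamma(\bm v)$.
\item Let $j_0=\lceil(1+\alpha)\log_2t\rceil$. On $[2^{-j}y_*,2^{1-j}y_*)$ we have $f_{\bm v}(\bm\zeta_l)\le2^jf_{\bm v}(\bm\Theta_l)$. So each of these intervals, $j=1,\ldots,j_0$, contributes at most $4y_*\gamma(\bm v)$.
\item On $(0,2^{-j_0}y_*)$ we use $f_{\bm v}(\bm\zeta_l)\le1$. The contribution is at most $t\,2^{-j_0}y_*\le t^{-\alpha}y_*\le y_*\gamma(\bm v)$, by Lemma~\ref{lem:range}.
\end{enumerate}
Altogether,
\begin{equation}\label{eq:meanerr}
\frac nk\,\EE[f_{\bm v}(\bm\zeta_l)]\le C\big(\varepsilon\log(et)+b\big)\gamma(\bm v)\le C\gamma(\bm v).
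\end{equation}

\emph{Step 4: conclusion.} We apply Corollary~\ref{cor:rel} twice. For the vectors \eqref{eq:xi}, we have $\mu=k\gamma_u$, and the assumptions hold with $A=2$. For the vectors $\bm\zeta_l^{1/\alpha}$, they hold with $A=C$, by \eqref{eq:meanerr} and $n\PP(y_l<2)\le2kt$. Call the resulting variables $Z_1$ and $Z_2$. By \eqref{eq:compare} and \eqref{eq:meanerr}, on $E$,
\[
\sup_{\bm v\in\Sx}\Big|\frac{\widehat\gamma_k(\bm v)}{\gamma(\bm v)}-1\Big|\le C(1+Z_1+Z_2)\,r+C\big(\varepsilon\log(et)+b\big).
\]
Since $\PP(Z_i>z)\le3e^{-z}$, the tail bound follows from \eqref{eq:eps}. Integration over $z$ gives the bound on the mean.

Finally, on $E$ we have $\widehat\tau\le k^{-1}\#\{l:y_l<2\}$, and the right-hand side has mean at most $2t$. This justifies the statement after Proposition~\ref{prop:alpha}. \qed

\section{Proof of Theorem \ref{thm:minimax}}\label{app:lower}

Only the lower bound remains. We construct vectors $\bm X^*$ with standard Pareto margins and take $\bm X=(\bm X^*)^{1/\alpha}$. All the laws used below thus have the same, known margins.

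\subsection{Two auxiliary results}

Let $u_1\ge u_0$ and $1/u_0\le\delta<1$. Let $H$ and $H_0$ be two laws of a vector $\bm W\in\{\delta,1\}^d$ whose $2d$ univariate margins all coincide, and write $\bar w=\EE[W_i]$. We define a law $P_H$ of $\bm X^*$ as follows. With probability $1/(u_0\bar w)\le1$ a \emph{shock} occurs. In that case we draw $Y$ with $\PP(Y>y)=u_0/y$ for $y\ge u_0$. We then draw $\bm W$ from $H_0$ if $Y\le u_1$ and from $H$ otherwise, and set $\bm X^*=Y\bm W$. If no shock occurs, we set $\bm X^*=Y'\bm1$ for a variable $Y'\in[1,u_0]$.

\begin{lemma}\label{lem:embed}
The law of $Y'$ can be chosen, independently of $H$, so that $\bm X^*$ has standard Pareto margins. For $u\ge u_0$ we have $\tau_u\le1/\bar w$ and
\begin{equation}\label{eq:gammau}
\gamma_u(\bm v)=\frac u{\bar w}\int_u^\infty\EE\Big[\frac{f_{\bm v}(\bm W)}{\|\bm W\|}\ind\{y\|\bm W\|>u\}\,\Big|\,Y=y\Big]\frac{\mathrm dy}{y^2}.
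\end{equation}
The vector $\bm X^*$ is regularly varying, and $\gamma_u(\bm v)=\gamma(\bm v)=\EE_H[f_{\bm v}(\bm W)]/\bar w$ for $u\ge u_1$. Moreover,
\[
\KL(P_H^{\otimes n},P_{H_0}^{\otimes n})\le\frac n{u_1\bar w}\,\KL(H,H_0).
\]
\end{lemma}

\begin{proof}
Each $W_i$ is independent of $Y$. So shocks give $X_i^*$ the sub-density $y^{-2}\,\EE[W_i\ind\{u_0W_i<y\}]/\bar w$. This function vanishes for $y<1$, is at most $y^{-2}$, and equals $y^{-2}$ for $y>u_0$. We give $Y'$ the normalized remainder of the Pareto density. Only shocks can lead to $\|\bm X^*\|>u_0$, and a shock with $Y>y$ has probability $1/(\bar wy)$ for $y\ge u_0$. This gives the bound on $\tau_u$ and \eqref{eq:gammau}. It also shows that $P_H$ is homogeneous on $\{\|\bm x\|>u_1\}$. The last claim follows from the chain rule for $\KL$ and the data processing inequality.
\end{proof}

The second lemma is a form of Fano's inequality.

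\begin{lemma}\label{lem:fano}
Let $\bm\sigma$ be uniform on $\{1,\ldots,q\}^J$ with $q\ge2$, and let $\cI$ be the mutual information between $\bm\sigma$ and the data. Let $N$ be the number of $j$ for which the posterior law of $\sigma_j$ has an atom larger than $3/4$. Then $\EE[N]\le6\,\cI/\log q$.
\end{lemma}

\begin{proof}
The $\sigma_j$ are independent, so their mutual informations with the data sum to at most $\cI$. Each of these is the expected divergence of the posterior from the uniform law. If the posterior has an atom larger than $3/4$, this divergence is at least
\[
\frac34\log\frac{3q}4+\frac14\log\frac q{4(q-1)}\ge\frac{\log q}6 .\qedhere
\]
\end{proof}

\subsection{A family of spectral measures}\label{app:family}

Let $p\le d/3$ be a positive integer, let $p_0$ and $J$ be divisors of $p$, and let $\eta\in[0,1/8]$. Put $q=\lfloor d/p\rfloor-1$. Then $q\ge2\vee d/(2p)$, and hence
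\begin{equation}\label{eq:q}
\log q\ge\tfrac14\log(ed/p).
\end{equation}
Arrange $p(q+1)$ of the coordinates in a table with $p$ rows and columns $0,\ldots,q$. Any remaining coordinates are placed in the first cell and are copies of it. Each row gets a label $j\in\{1,\ldots,J\}$, and all labels are used equally often.

Given $\bm\sigma\in\{1,\ldots,q\}^J$, let $T=\pm1$ be a fair sign. Conditionally on $T$, let $B_{j,c}$ be independent Bernoulli variables with
\[
\PP(B_{j,c}=1\mid T)=\tfrac12+T\big(\tfrac14-\eta\,\ind\{c=\sigma_j\}\big),\qquad 1\le j\le J,\ 0\le c\le q .
\]
Unconditionally each $B_{j,c}$ is a fair coin. A cell with label $j$ in column $c$ is \emph{marked} if $B_{j,c}=1$. We draw a random set $A$ of cells. With probability $\pi$ the draw is \emph{informative}, and otherwise it is a \emph{background} draw.
\begin{itemize}
\item For $\alpha<1$, we take $J=p_0=p$ and $\pi=1-s^{-\alpha}$. An informative draw consists of the marked cells of one uniformly chosen row. A background draw consists of all cells.
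\item For $\alpha>1$, we take $\pi=(2p_0)^{-\alpha}$ and split the rows into $p_0$ classes of equal size. An informative draw consists of all marked cells. A background draw consists of all cells of one uniformly chosen class.
\end{itemize}
Put $\beta=1/(2p_0)$ and $\delta=\beta^\alpha$. Let $W_i=1$ on $A$ and $W_i=\delta$ elsewhere. Writing $v(A)$ for the total weight in $A$, we have
\[
f_{\bm v}(\bm W)=\psi(v(A)),\qquad\psi(y)=(\beta+(1-\beta)y)^\alpha .
\]

Let $H_{\bm\sigma}$ be the law of $\bm W$, and let $H_0$ be the law for $\eta=0$. The probability that a coordinate lies in $A$ does not depend on the coordinate, on $\bm\sigma$ or on $\eta$. So Lemma~\ref{lem:embed} applies if $u_0\ge(2p_0)^\alpha$. We write $\gamma^{\bm\sigma}$ for the resulting function $\gamma$. The background draws show that
\begin{equation}\label{eq:wbar}
1/\bar w\le s^\alpha\le t\quad(\alpha<1),\qquad\qquad1/\bar w\le2p_0\quad(\alpha>1).
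\end{equation}
Given $T$, a perturbed coin has divergence at most $16\eta^2/3\le6\eta^2$ from the unperturbed one. An informative draw involves one perturbed coin if $\alpha<1$, and $J$ of them if $\alpha>1$. The mutual information is at most the average divergence from $P_{H_0}^{\otimes n}$. Therefore, if $n/u_1\le4k$,
\begin{equation}\label{eq:info}
\cI\le24k\eta^2s^\alpha\quad(\alpha<1),\qquad\qquad\cI\le24k\eta^2J(2p_0)^{1-\alpha}\quad(\alpha>1).
\end{equation}

\subsection{The lower bound}

Fix $k\ge1$ and $u_1\ge u_0$ with $n/u_1\le4k$. Let $x=s$ in the first case of \eqref{eq:rate}, and let $x$ be a maximizer in the second. Take $p=p_0=1\vee\lfloor x/3\rfloor$, so that $x/6\le p\le x/2$ and $p\le d/3$. For $\alpha>1$ take $J=1$. By assumption, $u_0\ge x^\alpha\ge(2p_0)^\alpha$. By \eqref{eq:wbar}, $\tau_u\le t$ for $u\ge u_0$. Put
\[
\lambda=(s/p)^\alpha\quad(\alpha<1),\qquad\qquad\lambda=1\quad(\alpha>1).
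\]

\emph{Bias.} The laws $H_0$ and $H_{\bm\sigma}$ agree on background draws. An informative draw now involves a single perturbed coin, so on such draws the likelihood ratio of $H_0$ to $H_{\bm\sigma}$ is within $4\eta$ of one. By \eqref{eq:gammau},
\[
\bar w\,|\gamma_u(\bm v)-\gamma^{\bm\sigma}(\bm v)|\le4\eta\,\EE_{H_{\bm\sigma}}[f_{\bm v}(\bm W)\ind\{\text{informative}\}],\qquad u\ge u_0 .
\]
The expectation is at most $\bar w\gamma^{\bm\sigma}(\bm v)$. For $\alpha<1$ it is also at most $\psi(1/p)\le Cp^{-\alpha}$, by concavity of $\psi$, while $\bar w\gamma^{\bm\sigma}(\bm v)\ge s^{-\alpha}$. So the relative bias is at most $C\lambda\eta$, and it vanishes for $u\ge u_1$. Since $b$ is non-increasing, all our laws belong to $\cP$ if
\begin{equation}\label{eq:admissible}
u_1=u_0\qquad\text{or}\qquad C\lambda\eta\le b(u_1).
\end{equation}

\emph{Separation.} Let $\bm v^{\bm\sigma}$ put weight $1/(2p)$ on columns $0$ and $\sigma_j$ of each row with label $j$. On an informative draw involving label $j$,
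\[
v^{\bm\sigma}(A)=a\,(B_{j,0}+B_{j,\sigma_j})/2,
\]
where $a=1/p$ for $\alpha<1$ and $a=1$ for $\alpha>1$. Under the parameter $\bm\sigma'$, these two fair coins have covariance $\frac1{16}-\frac\eta4\ind\{\sigma_j'=\sigma_j\}$. Let $\mathrm{Ham}$ denote the Hamming distance. It follows that
\[
\bar w\,\big\{\gamma^{\bm\sigma'}(\bm v^{\bm\sigma})-\gamma^{\bm\sigma}(\bm v^{\bm\sigma})\big\}=\frac{\pi\eta}4\,\big\{\psi(0)-2\psi(a/2)+\psi(a)\big\}\,\frac{\mathrm{Ham}(\bm\sigma,\bm\sigma')}J .
\]
The second difference of $\psi$ is $a^\alpha$ times a second difference of $y\mapsto y^\alpha$ with starting point in $[0,1/2]$ and step in $[1/4,1/2]$. As $\alpha\ne1$, its absolute value is at least $c\,a^\alpha$.

For $\alpha<1$ we have $\pi\ge1-2^{-\alpha}$ and $\bar w\gamma^{\bm\sigma'}(\bm v^{\bm\sigma})\le s^{-\alpha}+\psi(1/p)\le Cs^{-\alpha}$. For $\alpha>1$ we have $\bar w\gamma^{\bm\sigma'}(\bm v^{\bm\sigma})\le\pi+\psi(1/p)\le C\pi$. In both cases,
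\begin{equation}\label{eq:sep}
\frac{|\gamma^{\bm\sigma'}(\bm v^{\bm\sigma})-\gamma^{\bm\sigma}(\bm v^{\bm\sigma})|}{\gamma^{\bm\sigma'}(\bm v^{\bm\sigma})+\gamma^{\bm\sigma}(\bm v^{\bm\sigma})}\ge c\,\lambda\eta\,\frac{\mathrm{Ham}(\bm\sigma,\bm\sigma')}J .
\end{equation}

\emph{Testing.} Given an estimator $\widetilde\gamma$, let $\widetilde{\bm\sigma}$ minimize $\max_{\bm\sigma''}|\widetilde\gamma(\bm v^{\bm\sigma''})/\gamma^{\bm\sigma'}(\bm v^{\bm\sigma''})-1|$ over $\bm\sigma'$. By the triangle inequality, the left-hand side of \eqref{eq:sep} with $\bm\sigma'=\widetilde{\bm\sigma}$ is at most $D(\widetilde\gamma,\gamma^{\bm\sigma})$. Let $\bm\sigma$ be uniformly distributed. If $\cI\le J\log(q)/12$, then Lemma~\ref{lem:fano} gives $\EE[N]\le J/2$. Hence $\EE[\mathrm{Ham}(\bm\sigma,\widetilde{\bm\sigma})]\ge\EE[J-N]/4\ge J/8$, and the average risk is at least $c\lambda\eta$.

By \eqref{eq:info}, the condition on $\cI$ holds for all $\eta\le\eta_0$, where
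\[
\eta_0=c\,\Big(1\wedge\sqrt{p\log(q)/(ks^\alpha)}\Big)\quad(\alpha<1),\qquad\eta_0=c\,\Big(1\wedge\sqrt{p^{\alpha-1}\log(q)/k}\Big)\quad(\alpha>1).
\]
By \eqref{eq:q} and the choice of $x$, we have $\lambda\eta_0\ge c\,r(k)$. We take the largest $\eta\le\eta_0$ allowed by \eqref{eq:admissible}. Put $\bar k=\lfloor n/(2u_0)\rfloor$ and $b_k=b(n/(2k))$. The choices $u_1=n/(2k)$ and $(k,u_1)=(\bar k,u_0)$ show that the minimax risk is at least
\[
c\,(r(k)\wedge b_k)\quad\text{for every }k\le\bar k,\qquad\text{and also at least}\quad c\,r(\bar k).
\]

If $b_{\bar k}\le r(\bar k)$, then $r^*\le2r(\bar k)$ and we are done. Otherwise let $k$ be the smallest integer with $b_k>r(k)$, so that the risk is at least $c\,r(k)$. If $k=1$, then $r(k)=1\ge r^*$. If $k>1$, then $r^*\le2r(k-1)\le2\sqrt2\,r(k)$. This completes the proof. \qed

\section{Proof of Theorem \ref{thm:select}}\label{app:select}

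Write $D=D(\widehat\gamma_k,\gamma)$. If $D\le1/2$, then $\gamma(\widehat{\bm v}_k)/\min\gamma\le(1+D)/(1-D)$. So $L(\widehat{\bm v}_k)\le4D$ in all cases, and the first part follows from Theorem~\ref{thm:upper}.

For the second part we use the family of Section~\ref{app:family} with $u_1=u_0$ and $\eta=c_1r(k)$. The constants $A_1\ge1$, $c_1\le1/8$ and $C_1$ will be chosen in this order. Let $p_0$ be the largest power of two not exceeding $1\vee t/3$, so that $t/3\le2p_0\le t$. Let $J$ be the power of two in $[A_1/\eta,2A_1/\eta)$, and put $p=p_0\vee J$. If $C_1\ge6A_1/c_1$, then $J\le\sqrt{td}/3$. Thus $p\le d/3$ and $p\le\sqrt{td}$, and \eqref{eq:q} gives $\log q\ge\frac18\log(ed/t)$. All the laws belong to $\cP(d,t,u_0,0)$.

For $\bm v\in\Sx$, let $v_{j,c}$ be the total weight in column $c$ of the rows with label $j$. Put
\[
m_{\bm\sigma}(\bm v)=\sum_jv_{j,\sigma_j},\qquad e(\bm v)=\sum_{j,c}v_{j,c}^2 .
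\]
On an informative draw, $v(A)=\sum_{j,c}v_{j,c}B_{j,c}$. Given $T$, its mean is $\frac12+T(\frac14-\eta\,m_{\bm\sigma}(\bm v))\in[\frac14,\frac34]$, and its variance lies between $\frac3{16}e(\bm v)$ and $\frac14e(\bm v)$. Uniformly in $\beta\le1/2$,
\[
c\,(y-y')^2\le\psi(y)-\psi(y')-\psi'(y')(y-y')\le C\,(y-y')^2,\qquad y\in[0,1],\ y'\in[\tfrac14,\tfrac34].
\]
Let $\Psi(y)=\{\psi(\frac12+y)+\psi(\frac12-y)\}/2$, and note that $\Psi'\ge c$ on $[\frac18,\frac14]$. We obtain
\[
c\,e(\bm v)\le\EE[\psi(v(A))\mid\text{informative}]-\Psi\big(\tfrac14-\eta\,m_{\bm\sigma}(\bm v)\big)\le C\,e(\bm v).
\]
By convexity, $\EE[\psi(v(A))\mid\text{background}]\ge\psi(1/p_0)$.

Let $\bm w^{\bm\sigma}$ put weight $1/p$ on column $\sigma_j$ of each row with label $j$. This portfolio attains equality in the last bound. It also satisfies $m_{\bm\sigma}(\bm w^{\bm\sigma})=1$, $e(\bm w^{\bm\sigma})=1/J$ and $\bar w\gamma^{\bm\sigma}(\bm w^{\bm\sigma})\le C\pi$. Comparing $\bm v$ with $\bm w^{\bm\sigma}$, we find constants $c_2\le1$ and $C_2$, depending on $\alpha$ only, such that under the parameter $\bm\sigma$,
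\begin{equation}\label{eq:regret}
L(\bm v)\ge c_2\Big(\Xi(\bm v)-\frac{C_2}J\Big),\qquad\Xi(\bm v)=\eta\,(1-m_{\bm\sigma}(\bm v))+e(\bm v)\wedge\eta .
\end{equation}

Now let $\bm\sigma$ be uniformly distributed, and let $N$ be as in Lemma~\ref{lem:fano}. If $e(\widetilde{\bm v})\ge\eta$, then $\Xi(\widetilde{\bm v})\ge\eta$. Otherwise, by the Cauchy--Schwarz inequality, the $N$ pairs $(j,c)$ of posterior probability above $3/4$ carry a weight of at most $\sqrt{\eta N}$. Hence $\EE[m_{\bm\sigma}(\widetilde{\bm v})\mid\text{data}]\le\frac34+\sqrt{\eta N}$ in that case. Combining the two cases,
\[
\EE[\Xi(\widetilde{\bm v})]\ge\eta\Big(\frac14-\sqrt{\eta\,\EE[N]}\Big).
\]
By Lemma~\ref{lem:fano}, \eqref{eq:info} and $J\eta\le2A_1$,
\[
\eta\,\EE[N]\le CA_1\,\frac{\eta^2\,k\,t^{1-\alpha}}{\log(ed/t)}\le CA_1c_1^2 .
\]
Take $A_1=1\vee16C_2$, and then $c_1$ so small that the right-hand side is at most $1/64$. Then \eqref{eq:regret} gives $\EE[L(\widetilde{\bm v})]\ge c_2(\eta/8-\eta/16)=c\,r(k)$ on average over $\bm\sigma$, and hence for some $\bm\sigma$. \qed

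\section{Proof of Proposition \ref{prop:bench}}\label{app:bench}

Let $\beta=1/(32d)$, let $\psi(y)=(\beta+(1-\beta)y)^\alpha$, and write $u=n/k$. Let $\bm W$ equal one at a uniformly chosen coordinate and $\beta^\alpha$ elsewhere, so that $\bar w\ge1/d$. We apply Lemma~\ref{lem:embed} with $u_1=u_0$. Let $N_1$ be the number of shocks with $Y\psi(2/d)>u$, and let $N_0$ be the number with $Y\beta^\alpha>u$. Put $\gamma_0=d^{-\alpha}/(2\bar w)$. Then
\[
\EE[N_1]=\frac{k\,\psi(2/d)}{\bar w}\le kd\Big(\frac3d\Big)^\alpha\le\frac d8,\qquad\EE[N_0]=\frac{k\beta^\alpha}{\bar w}\le\frac{k\gamma_0}{16}.
\]
By Markov's inequality, with probability at least $1/2$ we have both $N_1\le d/2$ and $N_0\le k\gamma_0/2$.

On this event, let $I$ be the set of coordinates chosen by none of the $N_1$ shocks, and let $\bm v$ be uniform on $I$. Then $|I|\ge d/2$, so
\[
\gamma(\bm v)\ge\frac{|I|}d\cdot\frac{\psi(1/|I|)}{\bar w}\ge\gamma_0 .
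\]
An observation counted by $\widehat\gamma_k^{\,B}(\bm v)$ is a shock with $Yf_{\bm v}(\bm W)>u$. Since $f_{\bm v}(\bm W)\le\psi(2/d)$, it is one of the $N_1$ shocks. Its coordinate therefore lies outside $I$, and $f_{\bm v}(\bm W)=\beta^\alpha$. Hence $\widehat\gamma_k^{\,B}(\bm v)\le N_0/k\le\gamma(\bm v)/2$. \qed

\end{document}
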